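# A short proof of the Scharlemann–Schultens bounds on JSJ decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed orientable irreducible 3-manifold with a Heegaard splitting of genus $g$. Scharlemann and Schultens showed that the number $p$ of non-Seifert pieces in its JSJ decomposition is at most $g-1$. They also showed that the Seifert pieces, with base $P$ and $f$ exceptional fibers, satisfy $f-\chi(P)\le 3g-3-p$. We reprove these bounds, together with their sharpened form, by cutting the Seifert pieces along further tori and making a single count. No normal form for a Heegaard surface in a Seifert manifold is needed.

## 1. Introduction

There are two classical ways to take apart a closed orientable irreducible 3-manifold $M$. A Heegaard surface cuts it into two handlebodies, of genus $g$ say. The canonical tori $\Theta$ of Jaco–Shalen and Johannson form a minimal family of incompressible tori cutting it into *pieces*, each of which is Seifert fibered or contains no essential annulus or torus.

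Kobayashi [Ko2] related the two by showing that there are at most $3g-3$ pieces. Scharlemann and Schultens [SS1] went further. Suppose that $p$ pieces are not Seifert, and that the union of the others has base $P$ and $f$ exceptional fibers. They proved
$$p\le g-1, \tag{1}$$
$$f-\chi(P)\le 3g-3-p. \tag{2}$$
They also sharpened (2). Call the exceptional fibers and boundary tori of a Seifert manifold $W$ its *marks*, and let $k$ be their number. The *epsilon vertical index* of $W$ is
$$w(W)=f(W)-\chi(P_W)+\begin{cases}(3-k)/2&\text{if }\partial W\neq\emptyset\text{ and }k\le2,\\ 0&\text{otherwise.}\end{cases}$$
Summing over the Seifert pieces, the sharpened bound [SS1, Corollary 6.8] reads
$$p+\sum_W w(W)\le 3g-3. \tag{3}$$

We prove (1) and (2) in Theorem 4.7, and (3) in Theorem 5.2. We assume $g\ge2$. For $g=1$ the bounds hold because $M$ is Seifert with cyclic fundamental group, so that $f\le\chi(P)$.

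The proof in [SS1] first puts the splitting surfaces into a normal form in each Seifert piece. It then treats vertical and horizontal pieces with two different indices, using two inductions on annuli in compression bodies, and finally compares the indices by a Riemann–Hurwitz computation. These steps can be avoided. The number $f-\chi(P)$ counts the pairs of pants in a decomposition of the base orbifold, so after cutting along the corresponding tori, (2) only counts complementary components. We distribute a total charge of at most $6g-6$ so that each component to be counted receives at least 2.

Several ingredients come from earlier work:

- The use of untelescoping, the Euler characteristic count in Lemma 4.5, and the idea of examining the lowest and highest solid tori of a piece are from [SS1, Theorem 4.7].
- Lemma 3.3 is a standard sweep-out argument ([RS], [Sch], [SS1]). It is applied to arbitrary families of incompressible surfaces in [ES].
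- Lemma 4.1 is a variant of the "root side" construction of [SS2, Section 4]. It parallels the Shenitzer–Stallings–Swarup theorem on cyclic splittings of free groups (see [Ca]).

All three lemmas are proved below. What appears to be new is the combination of the extra tori with the charge.

Section 2 lists the results we quote, and Section 3 chooses and positions the tori. Section 4 makes the count. Section 5 is needed only for the correction term in (3).

## 2. Heegaard splittings and Seifert manifolds

**Definition 2.1.** A 3-manifold $X$ is *built on* a surface $R\subset\partial X$ if it is obtained from $R\times I$ by adding 0-handles and 1-handles away from $R=R\times\{0\}$. A *compression body* $H$ is an orientable manifold built on a closed surface $\partial_-H$ that has no sphere components. We allow $H$ to be disconnected and $\partial_-H$ to be empty, and we put $\partial_+H=\partial H-\partial_-H$.

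We use the following standard facts (see [Wa, Section 3]). Cutting $H$ along a disk with boundary in $\partial_+H$ gives a compression body. An incompressible torus in $H$, or an incompressible annulus with both ends on $\partial_-H$, is parallel into $\partial_-H$. In $\partial_-H\times I$, an incompressible annulus with both ends on one side is boundary parallel, and a family of incompressible annuli running from one side to the other is isotopic to $(\text{curves})\times I$.

**Theorem 2.2** (Scharlemann–Thompson [ST]). *If $M\ne S^3$, there is a decomposition into compression bodies*
$$M=(A_1\cup_{S_1}B_1)\cup_{F_1}\dots\cup_{F_{m-1}}(A_m\cup_{S_m}B_m),$$
*with $\partial_+A_j=S_j=\partial_+B_j$ and $\partial_-B_j=F_j=\partial_-A_{j+1}$, such that $F=\bigcup F_j$ and $S=\bigcup S_j$ have these properties:*

- *$F$ is incompressible;*
- *in each component of $A_j\cup B_j$, compressing disks on opposite sides of $S_j$ always meet (strong irreducibility);*
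- *$\chi(F)-\chi(S)\le 2g-2$.*

Write $\Sigma=F\cup S$, and let $K$ be the orientable $I$-bundle over the Klein bottle. A surface in a Seifert manifold is *vertical* if it is a union of regular fibers, and *horizontal* if it is transverse to all fibers.

**Theorem 2.3** ([Ja, VI.18 and VI.34], [Ha]). *Let $Z$ be a compact connected orientable Seifert manifold with non-empty boundary, other than a solid torus or $T^2\times I$.*

- *Its fibration is unique up to isotopy unless $Z=K$. The manifold $K$ has two fibrations, with different boundary slopes. One is over the Möbius band, and the other is over the disk with two cone points of order 2.*
- *A two-sided incompressible surface in $Z$ with no sphere, disk or boundary parallel annulus components is isotopic to a vertical or a horizontal surface. If its Euler characteristic is zero, it is vertical in some fibration.*

## 3. Splitting surfaces and a larger family of tori

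The bounds are evident in three cases: $\Theta=\emptyset$ and $M$ is not Seifert; $M$ is Seifert with $f-\chi(P)\le3$; or some piece is $T^2\times I$, in which case it is the only piece. We exclude these cases from now on.

**Definition 3.1.** Cut each Seifert piece along vertical tori into parts of two kinds:

- *pants*, which have planar base and exactly three marks;
- *Möbius parts*, which fiber over the Möbius band with no exceptional fiber.

Let $\mathcal T$ be the union of $\Theta$ and these *added* tori. The components of $M$ cut along $\mathcal T$ are called *atoms*.

By additivity of Euler characteristic, a Seifert piece $W$ contains exactly $f(W)-\chi(P_W)$ pants. No atom is a solid torus or $T^2\times I$. Hence $\mathcal T$ is a non-empty family of incompressible tori, no two of them parallel.

**Lemma 3.2.** *Suppose that the atoms on the two sides of a torus $T\subset\mathcal T$ have fibrations with the same slope on $T$. Then $T$ is an added torus, and both fibrations are the given ones.*

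**Proof:** Suppose $T\subset\Theta$. An adjacent atom either has only one fibration, or is $K$ and hence a whole piece. So both fibrations extend over the adjacent pieces, contradicting the minimality of $\Theta$.

Thus $T$ is an added torus. The adjacent atoms are not both $K$, since $M$ would then be Seifert with $f-\chi(P)\le2$. So the common slope is that of the given fibration. □

**Lemma 3.3.** *$\mathcal T$ can be isotoped so that:*

1. *each torus either is a component of $F$ (call it* level*) or meets $\Sigma$ transversally in a non-empty family of curves essential in the torus;*
2. *for each atom $Z$, no annulus component of $\Sigma\cap Z$ is boundary parallel in $Z$;*
3. *each annulus into which $\Sigma$ cuts $\mathcal T$ has an end on $S$.*

**Proof:** Innermost disk isotopies make the curves of $\mathcal T\cap F$ essential. Sweep out a component of $A_j\cup B_j$, from one spine to the other, by copies $S_t$ of its splitting surface, generically with respect to $\mathcal T$. Label a regular value $t$ with $A$ (or $B$) if some curve of $S_t\cap\mathcal T$ bounds a compressing disk for $S_t$ on that side.

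A labelled value near the start has label $A$, and one near the end has label $B$. The curves just before and just after a critical value can be made disjoint in the splitting surface. By strong irreducibility, opposite labels therefore cannot occur on the same or on adjacent intervals of regular values. So some regular value $t$ has no label.

Take this $S_t$ as the splitting surface, and remove the curves inessential in $S_t$ by innermost disk isotopies. No remaining curve is inessential in $\mathcal T$, since an innermost one would give $t$ a label.

Do this in every component. Then minimize $|\mathcal T\cap\Sigma|$ among positions in which all curves are essential in $\mathcal T$. A failure of 2 or 3 would give a parallelism between an annulus in $\mathcal T$ and an annulus in $\Sigma$, and an isotopy across it would remove curves. Finally, a torus disjoint from $\Sigma$ is parallel to a component of $F$, and we move it onto that component. □

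Fix this position. Since $F$ and $\mathcal T$ are incompressible, no component of an $A_j$ or $B_j$ is a ball or a solid torus. It follows that the torus components of $\Sigma$ are incompressible, and that no component of any $\Sigma\cap Z$ is a disk or a sphere.

## 4. The count

Let $\mathcal A$ be a family of disjoint incompressible annuli in a compression body $H$, each with an end on $\partial_+H$. Call an annulus a *cap* if both its ends are on $\partial_+H$, and *spanning* otherwise. Call the components $X$ of $H$ cut along $\mathcal A$ *blocks*, and put $\partial_\pm X=X\cap\partial_\pm H$.

**Lemma 4.1.** *One side of each cap can be declared* inner*, and the other* outer*, so that every block $X$ is built on the union $R_X$ of $\partial_-X$ and the inner sides of caps that lie on $X$.*

**Proof:** Choose disks $\mathcal D$ cutting $H$ into $\partial_-H\times I$ and balls, and meeting $\mathcal A$ minimally. By the usual surgeries on innermost circles and outermost arcs, $\mathcal D\cap\mathcal A$ consists of essential arcs in caps. If there are no caps, then $\mathcal A$ has the form $(\text{curves})\times I$ in the product, and we are done. We proceed by induction on the number of caps.

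Some cap $C$ has a boundary compressing disk $\Delta$ whose interior misses $\mathcal A$. Indeed, an outermost arc in $\mathcal D$ cuts off such a disk. If there are no arcs, the caps are boundary parallel in $\partial_-H\times I$, and an outermost cap will do.

Let $U$ be a regular neighborhood of $C\cup\Delta$ in the block containing $\Delta$, and declare this side of $C$ inner. Then $U$ is homeomorphic to a collar $C\times I$, and it meets the rest of its block in a single disk $D$.

The closure $H'$ of $H-U$ is obtained by cutting $H$ along $D$ and deleting a collar, so it is a compression body. Apply the inductive hypothesis to $\mathcal A-C$ in $H'$. The blocks of $H$ are those of $H'$, except that $U$ is joined to one of them by a 1-handle with cocore $D$. □

Apply the lemma to the annuli of $\mathcal T$ in every $A_j$ and $B_j$. Each atom is now a union of blocks. Let $i(X)$ and $o(X)$ be the numbers of inner and outer sides of caps on a block $X$; we call these its *inner* and *outer caps*. A torus that is not level has a cap in the first compression body it meets, which is some $A_j$, and a cap in the last, which is some $B_j$.

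The number of 1-handles of $X$ minus the number of 0-handles is
$$e(X)=\chi(\partial_-X)-\chi(X)=\tfrac12\big(\chi(\partial_-X)-\chi(\partial_+X)\big).$$
Since $X$ is connected and is not a ball,
$$e(X)\ge0\qquad\text{and}\qquad |\partial_-X|+i(X)\le e(X)+1. \tag{4}$$
If $e(X)=0$, there are two possibilities:

- $X\cong\partial_-X\times I$ and $i(X)=0$;
- $X$ is a solid torus with $\partial_-X=\emptyset$, and it has at most one inner cap, whose core generates $\pi_1(X)$.

For an atom or piece $V$, put $e(V)=\frac12(\chi(F\cap V)-\chi(S\cap V))$. This is the sum of $e(X)$ over the blocks of $V$ in the $A_j$, and equally the sum over those in the $B_j$. Summing over atoms gives
$$\sum_Z e(Z)\le g-1. \tag{5}$$

**Lemma 4.2.** *Let $V$ be an atom, or a piece with boundary, and suppose $e(V)=0$. Then some boundary torus of $V$ is not level. If $V$ is an atom, it has a Seifert fibration in which $\Sigma\cap V$ is vertical.*

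**Proof:** Every block of $V$ has $e=0$. Hence $\chi(F_{j-1}\cap V)=\chi(S_j\cap V)=\chi(F_j\cap V)$ for all $j$, where $F_0=\emptyset$. All these numbers vanish, so $\Sigma\cap V$ consists of annuli and tori.

If all of $\partial V$ were level, $V$ would be a union of compression bodies $T^2\times I$, and so would itself be $T^2\times I$. Thus some component of $\Sigma\cap V$ is an annulus. In an atom this annulus is essential, so the atom is Seifert and Theorem 2.3 applies. □

**Definition 4.3.** A cap *pays* if its core is a fiber in some Seifert fibration of the atom on its outer side. Give each block $X$ the amount $3e(X)$, and then move one unit across each paying cap, from its inner side to its outer side. The result is the *charge* $c(X)$. The charge of an atom or piece is the sum of the charges of its blocks.

By (5), the total charge is at most $6g-6$.

**Lemma 4.4.** *If $d$ inner caps of a block $X$ do not pay, then $c(X)\ge e(X)+d$.*

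**Proof:** This is clear when $i(X)\le2e(X)$. By (4), the only other case is $e(X)=0$ and $i(X)=1$. Then $X$ is a solid torus and $\partial_+X$ consists of annuli. These are essential in the atom, so their cores are fibers in some fibration, and every outer cap of $X$ pays. There is at least one outer cap, since otherwise $\partial_+X$ would be parallel to the inner cap. □

Suppose that a Seifert atom $Z$ is cut along some vertical annuli and tori. For a resulting component $G$, let $y(G)$ be the number of copies of the cutting annuli in $\partial G$, and put
$$I(G)=2f(G)-2\chi(P_G)+y(G).$$
These numbers add up to $I(Z)=2f(Z)-2\chi(P_Z)$, which is 2 for pants and 0 for a Möbius part.

**Lemma 4.5.** *If $e(X)=0$ and $\partial_\pm X$ are vertical, then $c(X)\ge I(X)$.*

**Proof:** All outer caps pay, so $c(X)\ge o(X)-i(X)$.

If $\partial_-X$ is a torus, then $P_X$ is an annulus, $f(X)=0$ and $y(X)=o(X)$. If $\partial_-X$ is an annulus, then $P_X$ is a disk, $f(X)=0$ and $y(X)=o(X)+2$. In both cases $I(X)=o(X)$ and $i(X)=0$.

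If $\partial_-X=\emptyset$, then $P_X$ is a disk and
$$I(X)=o(X)+i(X)+2f(X)-2. \tag{6}$$
Here $i(X)+f(X)\le1$, because the core of an inner cap is a regular fiber generating $\pi_1(X)$. So $I(X)\le o(X)-i(X)$. □

Call a Seifert atom $Z$ *flat* if $e(Z)=0$ and $\Sigma\cap Z$ is vertical in the given fibration, after an isotopy of that fibration.

**Lemma 4.6.** *A flat atom has $c(Z)\ge I(Z)$. Every other atom has $c(Z)\ge2$.*

**Proof:** The first claim follows from Lemma 4.5. If $e(Z)\ge1$, Lemma 4.4 gives $c(Z)\ge2e(Z)\ge2$.

By Lemma 4.2, the only remaining case is that $Z=K$ and $\Sigma\cap Z$ is vertical in the other fibration. Then all outer caps in $Z$ pay, and by Lemma 3.2 no inner cap does. The torus $\partial Z$ has a cap in some $A_j$ and a cap in some $B_j$. The two blocks of $Z$ that carry these caps each have an outer cap, as in the proof of Lemma 4.4. So $c(Z)\ge2$. □

**Theorem 4.7.** *$p\le g-1$ and $f-\chi(P)\le3g-3-p$.*

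**Proof:** A non-Seifert atom has $e\ge1$ by Lemma 4.2, so (5) gives the first inequality. By Lemma 4.6, no atom has negative charge, and each of the $p$ non-Seifert atoms and $f-\chi(P)$ pants has charge at least 2. The total charge is at most $6g-6$. □

## 5. The correction term

The same charge accounts for the extra term in $w$.

**Lemma 5.1.** *Every Seifert piece $W$ has $c(W)\ge2w(W)$.*

**Proof:** Call $c(Z)-I(Z)$ the *excess* of a Seifert atom $Z$. It is non-negative by Lemma 4.6. We must show that if $W$ has boundary and $k\le2$ marks, then the total excess $x$ of its atoms is at least $3-k$. We may assume $x\le1$.

Suppose first that $W=K$, fibered over the Möbius band. If $W$ is not flat, Lemma 4.6 gives $c(W)\ge2$, as required. If it is flat, it falls under Case 1 below. Any other $W$ with $k\le2$ contains an added torus, so each of its atoms is adjacent to one.

Since $x\le1$, all Möbius parts of $W$ are flat. Since $f(W)\le1$, no pants in $W$ is $K$. So an atom of $W$ that is not flat is a pants with $e\ge1$ and a unique fibration.

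It follows that *each added torus in $W$ is level or meets $\Sigma$ in fibers*. Otherwise neither adjacent atom is flat, so none of the caps on the torus pays. There are at least two such caps, and Lemma 4.4 would give $x\ge2$.

**Case 1: Every atom of $W$ is flat.**

Now $x$ is the sum of the non-negative numbers $c(X)-I(X)$ over the blocks of $W$. Let $A_j$ be the first compression body containing a block of $W$, and let $L\subset W$ be a component of $A_j$ cut along $\Theta$. We claim that $L$ contains a level torus of $\partial W$, an exceptional fiber, or a block with $c>I$.

By the choice of $j$, any component of $\partial_-L$ is a level torus of $\partial W$. So suppose $\partial_-L=\emptyset$. Lemma 4.1, applied to the annuli of $\Theta$ alone, shows that $L$ is a handlebody. As $\chi(L)=0$, it is a solid torus.

The caps inside $L$ separate it, so they are fewer than its blocks. Hence some block $X\subset L$ has no inner cap on an added torus. An inner cap of $X$ on $\Theta$ does not pay, by Lemma 3.2, so $c(X)=o(X)$. By (6), either $f(X)=1$ or $c(X)>I(X)$. This proves the claim.

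The same holds in the last $B_j$ that contains a block of $W$, and the two objects found are distinct. By Lemma 4.2, one mark of $W$ is a boundary torus that is not level. So at most $k-1$ of the two objects are marks, and $x\ge2-(k-1)=3-k$.

**Case 2: Some pants $Z\subset W$ has $e(Z)\ge1$.**

Since $2e(Z)\le c(Z)\le3$, we have $e(Z)=1$.

**Step 1: Reduction to two blocks.** An added torus in $\partial Z$ is level or meets $\Sigma$ in fibers, so no component of $\Sigma\cap Z$ is horizontal. The incompressible components are therefore vertical annuli and tori. These include all components of $F\cap Z$. They also include all components with $\chi\ge-1$, because the curves of $\Sigma\cap\mathcal T$ are essential in $M$.

So $\chi(S\cap Z)=-2$, and exactly one component $Q$ is not vertical. The blocks $X$ and $Y$ on its two sides have $e=1$, and the other blocks of $Z$ have $e=0$. These other blocks and $G=X\cup_QY$ are unions of fibers. By Lemma 4.5,
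$$x\ge c(X)+c(Y)-I(G). \tag{7}$$

**Step 2: One of the two blocks is standard.** As $c(Z)\le3$, we may name the blocks so that $c(X)=1$. By (4), $X$ has two inner caps and no paying outer cap. It consists of the collars of its inner caps, joined by a 1-handle.

An annulus of $\partial_+X$ cannot have both ends on inner caps. Nor can it meet an outer cap, since that cap would be vertical and would pay. Hence $\partial_+X=Q$.

The complement of the inner caps in $\partial X$ is a four-holed sphere. An outer cap would disconnect it, so it equals $Q$. Thus $\pi_1(Q)\to\pi_1(X)$ is onto, and therefore so is $\pi_1(Y)\to\pi_1(G)$.

**Step 3: The estimate.** Use the following notation:

- $\partial_-Y$ consists of $a$ annuli and $b$ tori;
- $Y$ has $u$ vertical inner caps, $s$ other inner caps, and $v$ vertical outer caps;
- $t$ of the two caps of $X$ are vertical.

Since $Y$ is built on $R_Y$ and $e(Y)=1$, the group $\pi_1(Y)$ is a free product of two factors. Each component of $R_Y$ supplies one factor, and any remaining factor is $\mathbb Z$. In the base orbifold group of $G$, both factors have cyclic image, and the $a+u$ factors carried by vertical annuli have trivial image. That group is a free product of $f(G)-\chi(P_G)+1$ non-trivial cyclic groups. By Grushko's theorem,
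$$f(G)-\chi(P_G)\le1-a-u.$$

The block $Y$ has $2a$ spanning annuli, all vertical, and $u+v$ vertical caps. Exactly $2t$ of their ends lie on $Q$, and the others lie on annuli of $\partial_\pm Y$. So $y(G)=2a+u+v-t$, which gives $I(G)\le2-u+v-t$.

On the other hand, $c(X)+c(Y)\ge4-u-s+v$. So (7) yields
$$x\ge2+t-s.$$
A non-vertical cap of $Y$ has both ends on $Q$, so $s\le2-t$. Then $1\ge x\ge2t$, and so $t=0$.

Consequently $Q$ and two caps of $Y$ form a component of $\partial Y$. Since $Y$ is built on $R_Y$, the other components of $\partial Y$ are the $b$ tori of $\partial_-Y$. Hence $y(G)=0$, and $\partial G$ consists of these $b$ tori together with tori of $\partial Z$ that meet $\Sigma$ in curves other than fibers. The latter are not added tori, so they lie in $\partial W$. Thus $G$ has at most $k+b$ marks.

Since $x\le1$ and $c(X)+c(Y)\ge2$, inequality (7) gives $I(G)>0$. The base of $G$ is planar, so $G$ has at least three marks. Using (4), we conclude that
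$$3-k\le b\le2-s\le x.\qquad\square$$

**Theorem 5.2.** *$p+\sum_Ww(W)\le3g-3$.*

**Proof:** Add up the charges of the pieces, using Lemmas 4.6 and 5.1. □

Following [SS1], call a Seifert piece *weakly toroidal* if it fibers over the Möbius band with one exceptional fiber, or over the once-punctured Möbius band with none.

**Corollary 5.3.** *If $n'$ pieces are weakly toroidal and $n$ other pieces contain an essential torus, then there are at most $3g-3-n-n'/2$ pieces.*

**Proof:** This is clear if there is only one piece. Otherwise every Seifert piece has $w\ge1$. The only ones with $w<2$ are pants and $K$, which contain no essential torus, and the weakly toroidal pieces, for which $w=3/2$. Apply Theorem 5.2. □

**Remark 5.4.** The intermediate results 4.7, 4.8, 5.3 and 6.4 of [SS1] concern the normal form used there. They are bypassed here, not reproved. In the arXiv version, (3) is obtained by adding two inequalities, $p\le g-1+\chi(E)$ and $I_\rho(U)+w(V)\le2g-2$. In these, the Seifert pieces are divided into classes $U$ and $V$, the surface $E$ is horizontal in $U$, and $I_\rho$ is the horizontal index.

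Such a division need not exist. Glue a $(2,5)$ torus knot exterior to each boundary torus of the $(2,6)$ torus link exterior, sending fibers to meridians. The result has genus two [Ko1] and three Seifert pieces, each with $w=1$. Every horizontal surface in these pieces has $\chi\le-2$. So the first inequality forces $U=\emptyset$, and the second then fails. Inequality (3) holds with equality for this manifold.

## References

[Ca] C. Cashen, *A geometric proof of the structure theorem for cyclic splittings of free groups*, arXiv:1208.3652.

[ES] M. Eudave-Muñoz and J. Shor, *A universal bound for surfaces in 3-manifolds with a given Heegaard genus*, Algebr. Geom. Topol. 1 (2001), 31–37.

[Ha] A. Hatcher, *Notes on basic 3-manifold topology*, Sections 1.2 and 2.1.

[Ja] W. Jaco, *Lectures on three-manifold topology*, CBMS Regional Conf. Ser. in Math. 43, Amer. Math. Soc., 1980.

[Ko1] T. Kobayashi, *Structures of the Haken manifolds with Heegaard splittings of genus two*, Osaka J. Math. 21 (1984), 437–455.

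[Ko2] T. Kobayashi, *Structures of full Haken manifolds*, Osaka J. Math. 24 (1987), 173–215.

[RS] H. Rubinstein and M. Scharlemann, *Comparing Heegaard splittings of non-Haken 3-manifolds*, Topology 35 (1996), 1005–1026.

[SS1] M. Scharlemann and J. Schultens, *Comparing Heegaard and JSJ structures of orientable 3-manifolds*, Trans. Amer. Math. Soc. 353 (2001), 557–584. Numbering and comments above refer to the 1998 version, arXiv:math/9802101.

[SS2] M. Scharlemann and J. Schultens, *Annuli in generalized Heegaard splittings and degeneration of tunnel number*, Math. Ann. 317 (2000), 783–820; arXiv:math/9903078.

[ST] M. Scharlemann and A. Thompson, *Thin position for 3-manifolds*, Contemp. Math. 164 (1994), 231–238.

[Sch] J. Schultens, *Additivity of tunnel number for small knots*, Comment. Math. Helv. 75 (2000), 353–367.

[Wa] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968), 56–88.
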